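\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\im}{im}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Sym}{\mathfrak{S}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{notn}{Notation}

\title{Hook Specht modules for $\HH_{\F,-1}(\Sym_n)$ and symplectic exterior powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
2020 Mathematics subject classification: 20C08, 20C30
\end{center}

\begin{abstract}
We give a short, elementary proof of Speyer's classification of the decomposable Specht modules $S_{(a,1^b)}$ for the Iwahori--Hecke algebra of $\Sym_n$ at $q=-1$, over any field of characteristic other than $2$. We realise $S_{(a,1^b)}$ as the $b$th exterior power of a space with an alternating form, on which the generators act by transvections. For even $n$ the form has a radical, and this forces every endomorphism to be a scalar. For odd $n$ the form is non-degenerate, and contraction followed by multiplication by the symplectic element is an endomorphism with explicit eigenvectors.
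\end{abstract}

\section{Introduction}

To each partition $\lambda$ of $n$ is attached a Specht module for the symmetric group $\Sym_n$. Over a field $\F$ of characteristic zero these are the simple modules, and they remain indecomposable in odd characteristic \cite{j}. Dipper and James \cite{dj1,dj3} constructed Specht modules $S_\lambda$ for the Iwahori--Hecke algebra $\HH_{\F,q}(\Sym_n)$, and these are indecomposable unless $q=-1$.

At $q=-1$, the first case to consider is that of the hook partitions $(a,1^b)$. Murphy \cite{gm} settled it in characteristic $2$, and Speyer \cite{sp} in all other characteristics. Speyer passes to a Khovanov--Lauda--Rouquier (KLR) algebra, computes the action of its generators on part of a homogeneous basis, and finds the eigenvalues of an endomorphism by a long triangularity argument. Donkin and Geranios \cite{dg} later decomposed a larger family of Specht modules, including hooks, into Young modules. Their method also identifies the summands. It uses the quantum general linear group, its blocks, Steinberg's tensor product theorem and the Schur functor.

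Here we prove Speyer's theorem (Theorem \ref{main} below) by linear algebra. We keep his overall plan, which is to restrict the possible images of a generator and to exhibit an endomorphism with two eigenvalues. We carry it out in an exterior algebra with a symplectic basis, where each step takes a few lines. Beyond the basic properties of the Hecke algebra, the only result we quote is the dimension of a Specht module.

The ingredients are known in other settings. For generic $q$, the hook representations are exterior powers of the Burau representation (see \cite{jo}), and at $q=-1$ the Burau representation is symplectic (see \cite{ac}). Multiplication and contraction by the symplectic element are the Lefschetz operators of Howe duality \cite{ho}; Kerler \cite{ke} relates them to two-row Specht modules. Closest to our point of view is the work of Read and Saleur \cite[\S6]{rs} and of Gainutdinov, Read and Saleur \cite[\S4]{grs} on $\mathfrak{gl}(1|1)$ spin chains over $\mathbb{C}$. There, Temperley--Lieb generators act as fermion bilinears, and both a commuting $\mathfrak{sl}_2$ and a symplectic Lie algebra appear. We prove directly what we need of these ideas, over $\F$.

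In section 2, we recall the definition of the Specht modules.

In section 3, we identify $S_{(a,1^b)}$ with an exterior power, and restrict the image of its generator under an endomorphism.

In section 4, we deduce indecomposability for even $n$.

In section 5, we treat odd $n$ and complete the classification.

\section{The Hecke algebra and its Specht modules}

\subsection{The Hecke algebra at $q=-1$}

Throughout, $\F$ is a field with $\Char\F\neq2$, and $q=-1$. Modules are left modules, permutations are composed from right to left, $s_i=(i,i+1)$, and $\ell$ is the length function on $\Sym_n$.

\begin{defn}
The algebra $\HH=\HH_{\F,-1}(\Sym_n)$ has generators $T_1,\dots,T_{n-1}$ and relations
\[(T_i+1)^2=0,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad T_iT_j=T_jT_i\quad(|i-j|>1).\]
We put $t_i=-T_i$, so that the $t_i$ satisfy the braid relations and $(t_i-1)^2=0$.
\end{defn}

Recall from \cite{dj1} that $\HH$ has a basis of invertible elements $T_w$, $w\in\Sym_n$, with $T_{s_i}=T_i$ and $T_wT_{w'}=T_{ww'}$ whenever lengths add. For a composition $\mu$ of $n$ with Young subgroup $\Sym_\mu$, set
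\[x_\mu=\sum_{w\in\Sym_\mu}T_w,\qquad y_\mu=\sum_{w\in\Sym_\mu}(-q)^{-\ell(w)}T_w.\]
As $q=-1$, we have $y_\mu=x_\mu$. If $s_i\in\Sym_\mu$ then $t_ix_\mu=x_\mu t_i=x_\mu$. The module $\HH x_\mu$ has dimension $|\Sym_n:\Sym_\mu|$, and is induced from the one-dimensional module $\F x_\mu$ for the subalgebra generated by these $t_i$. So any vector of an $\HH$-module which is fixed by these $t_i$ is the image of $x_\mu$ under a homomorphism.

\subsection{Specht modules}

\begin{defn}
Let $\lambda$ be a partition of $n$, with conjugate $\lambda'$. Let $w_\lambda$ be the permutation taking the $\lambda$-tableau filled with $1,\dots,n$ along successive rows to the one filled down successive columns. The \emph{Specht module} of Dipper and James, written on the left, is
\[S_\lambda=\HH\,y_{\lambda'}T_{w_\lambda}x_\lambda.\]
\end{defn}

Some authors use the dual module, which makes no difference to decomposability.

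\begin{thm}[{\cite[Theorem 5.6]{dj1}}]\label{dim}
The dimension of $S_\lambda$ is the number of standard $\lambda$-tableaux.
\end{thm}

From now on $\lambda=(a,1^b)$, with $a\geqslant1$, $b\geqslant0$ and $n=a+b$. Then $\dim S_\lambda=\binom{n-1}{b}$.

\section{Hook Specht modules as exterior powers}

Let $P$ be the vector space with basis $\epsilon_1,\dots,\epsilon_n$, equipped with the alternating form such that $\langle\epsilon_i,\epsilon_j\rangle=1$ for all $i<j$. Let $V$ be the subspace with basis $\alpha_i=\epsilon_{i+1}-\epsilon_i$, $1\leqslant i<n$. Then $\langle\epsilon_j,\alpha_i\rangle$ is $1$ for $j\in\{i,i+1\}$ and $0$ otherwise, so
\[\langle\alpha_i,\alpha_{i+1}\rangle=1,\qquad\langle\alpha_i,\alpha_j\rangle=0\quad(|i-j|\neq1).\]
We write products in the exterior algebra $\Lambda P$ by juxtaposition.

\begin{defn}
For $\xi\in V$, let $\tau_\xi$ be the algebra automorphism of $\Lambda P$, and $D_\xi$ the derivation of $\Lambda P$, given on $\zeta\in P$ by
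\[\tau_\xi(\zeta)=\zeta+\langle\zeta,\xi\rangle\xi,\qquad D_\xi(\zeta)=\langle\zeta,\xi\rangle\xi.\]
\end{defn}

Since $\xi^2=0$, expanding a product shows that $\tau_\xi=1+D_\xi$ on all of $\Lambda P$. Also $D_\xi$ maps $\Lambda P$ into $\xi\Lambda P$ and kills $\xi\Lambda P$, so $D_\xi^2=0$. Each transvection $\tau_\xi$ is an isometry of $P$ preserving $V$, and any such isometry $g$ satisfies
\begin{equation}\label{conj}
g\tau_\xi g^{-1}=\tau_{g\xi}.
\end{equation}
Now $\tau_{\alpha_i}\alpha_j=\alpha_j$ for $|i-j|>1$, and $\tau_{\alpha_i}\tau_{\alpha_{i+1}}\alpha_i=\alpha_{i+1}$. By \eqref{conj}, the $\tau_{\alpha_i}$ satisfy the braid relations. Hence $t_i\mapsto\tau_{\alpha_i}$ makes $\Lambda^bP$ an $\HH$-module, with submodule $\Lambda^bV$. Note that
\begin{equation}\label{shift}
t_i\epsilon_i=\epsilon_{i+1},\qquad t_i\epsilon_j=\epsilon_j\quad(j\neq i,i+1).
\end{equation}

\begin{prop}\label{model}
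The module $\Lambda^bV$ is isomorphic to $S_\lambda$, and is generated by $z=\alpha_1\alpha_2\cdots\alpha_b$.
\end{prop}

\begin{proof}
We first rewrite the generator of $S_\lambda$. In one-line notation,
\[w_\lambda=[1,b+2,\dots,n,2,\dots,b+1],\qquad \pi:=s_b\cdots s_1w_\lambda=[b+1,\dots,n,1,\dots,b].\]
These have lengths $(a-1)b$ and $ab$, so $T_\pi=T_b\cdots T_1T_{w_\lambda}$. For $i<a$, the permutation $\pi s_i=s_{i+b}\pi$ is longer than $\pi$, so $T_\pi T_i=T_{i+b}T_\pi$. As $s_1,\dots,s_b\in\Sym_{\lambda'}$, we obtain
\[(-1)^by_{\lambda'}T_{w_\lambda}x_\lambda=y_{\lambda'}T_\pi x_\lambda=y_{\lambda'}x_{(1^b,a)}T_\pi.\]
Splitting $\Sym_{\lambda'}=\Sym_{b+1}$ into left cosets of $\Sym_b$ gives $y_{\lambda'}=hx_{(b,1^a)}$, where
\[h=1+T_b+T_{b-1}T_b+\dots+T_1T_2\cdots T_b.\]
Since $T_\pi$ is invertible, $S_\lambda\cong\HH hx_{(b,a)}$.

The vector $\epsilon_1\cdots\epsilon_b$ is fixed by $t_i$ for $i<b$, as it is divisible by $\alpha_i$, and for $i>b$, by \eqref{shift}. It generates $\Lambda^bP$, because \eqref{shift} lets us raise its indices one step at a time, starting with the largest. So $x_{(b,a)}\mapsto\epsilon_1\cdots\epsilon_b$ defines a surjection $\HH x_{(b,a)}\to\Lambda^bP$. This is an isomorphism, both sides having dimension $\binom nb$. By \eqref{shift} it sends $hx_{(b,a)}$ to
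\[\sum_{k=1}^{b+1}(-1)^{b+1-k}\epsilon_1\cdots\widehat{\epsilon_k}\cdots\epsilon_{b+1}=(-1)^b(\epsilon_2-\epsilon_1)\cdots(\epsilon_{b+1}-\epsilon_b)=(-1)^bz,\]
where a hat marks an omitted factor. Thus $S_\lambda\cong\HH z\subseteq\Lambda^bV$, and the inclusion is an equality by Theorem \ref{dim}.
\end{proof}

We identify $S_\lambda$ with $\Lambda^bV$. The following well-known fact is now immediate.

\begin{cor}\label{dual}
The algebras $\End_\HH(S_\lambda)$ and $\End_\HH(S_{\lambda'})$ are anti-isomorphic.
\end{cor}

\begin{proof}
We have $\lambda'=(b+1,1^{a-1})$. Multiplication $\Lambda^bV\times\Lambda^{a-1}V\to\Lambda^{n-1}V$ is a perfect pairing. It is invariant under each $t_i$, since $t_i$ has determinant $1$ on $V$. Now take adjoints.
\end{proof}

Replacing $\lambda$ by $\lambda'$ if necessary, \emph{we assume from now on that $a>b$}.

The next lemma is the key step, because it allows us to work in any basis of $V$. For $\xi,\eta\in V$, let $D_{\xi,\eta}=D_\xi+D_\eta-D_{\xi-\eta}$. This is the derivation with
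\[D_{\xi,\eta}(\zeta)=\langle\zeta,\xi\rangle\eta+\langle\zeta,\eta\rangle\xi\qquad(\zeta\in P),\]
so it is bilinear in $\xi$ and $\eta$.

\begin{lem}\label{commute}
Every $f\in\End_\HH(S_\lambda)$ commutes with $D_{\xi,\eta}$ for all $\xi,\eta\in V$.
\end{lem}

\begin{proof}
For $i<j$ we have $\epsilon_j-\epsilon_i=t_{j-1}\cdots t_{i+1}\alpha_i$ by \eqref{shift}. So by \eqref{conj}, $f$ commutes with $\tau_{\epsilon_j-\epsilon_i}$, and hence with $D_{\epsilon_j-\epsilon_i}=D_{\epsilon_i-\epsilon_j}$. It therefore commutes with $D_{\xi,\eta}$ whenever $\xi$ and $\eta$ belong to the basis $\epsilon_2-\epsilon_1,\dots,\epsilon_n-\epsilon_1$ of $V$. Bilinearity gives the result.
\end{proof}

\begin{notn}
Put $m=\lfloor n/2\rfloor$ and $r=\lfloor b/2\rfloor$. We use the basis of $V$ consisting of
\[u_j=\alpha_1+\alpha_3+\dots+\alpha_{2j-1}\quad(1\leqslant j\leqslant m),\qquad v_j=\alpha_{2j}\quad(1\leqslant j<n/2).\]
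It satisfies $\langle u_j,v_k\rangle=\delta_{jk}$ and $\langle u_j,u_k\rangle=\langle v_j,v_k\rangle=0$. If $n$ is even, then there is no $v_m$, and $u_m$ is orthogonal to $V$. A \emph{monomial} is a product of distinct vectors of this basis.

Write $\omega_j=u_jv_j$ and $\omega_I=\prod_{j\in I}\omega_j$; these elements are central in $\Lambda V$. Set
\begin{align*}
\bar u&=1, & J&=\{j\mid 1\leqslant j<n/2\} &&\text{if $b$ is even,}\\
\bar u&=u_{r+1}, & J&=\{j\mid 1\leqslant j<n/2,\ j\neq r+1\} &&\text{if $b$ is odd.}
\end{align*}
In the second case $r+1<n/2$, since $a>b$. The change of basis from $\alpha_1,\alpha_2,\dots$ to $u_1,v_1,u_2,v_2,\dots$ is unitriangular, so $z=\bar u\,\omega_1\cdots\omega_r$.
\end{notn}

\begin{lem}\label{weight}
If $f\in\End_\HH(S_\lambda)$, then $f(z)=\bar u\sum_Ic_I\omega_I$ for some $c_I\in\F$, where $I$ runs over the $r$-element subsets of $J$.
\end{lem}

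\begin{proof}
For $j<n/2$, the derivation $D_{u_j,v_j}$ fixes $u_j$, negates $v_j$ and kills the other basis vectors. So it multiplies a monomial by $1$ if the monomial contains $u_j$ but not $v_j$, by $-1$ if it contains $v_j$ but not $u_j$, and by $0$ otherwise. These three scalars are distinct. By Lemma \ref{commute}, each monomial occurring in $f(z)$ has the same eigenvalue as $z$ for every $j$. Up to sign it is therefore $\bar u\,\omega_I$ or, when $n$ is even, $\bar u\,\omega_Iu_m$, for some $I\subseteq J$. It has degree $b$, which rules out the second form by parity and forces $|I|=r$.
\end{proof}

To find relations between the $c_I$, we use $D_{u_j,u_k}$ with $j\neq k$. This derivation sends $v_j\mapsto-u_k$ and $v_k\mapsto-u_j$, and kills the other basis vectors. Hence it kills $\bar u$, and
\begin{equation}\label{move}
D_{u_j,u_k}(\omega_i)=\begin{cases}-u_ju_k&\text{if }i=j,\\ \phantom{-}u_ju_k&\text{if }i=k,\\ \phantom{-}0&\text{otherwise.}\end{cases}
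\end{equation}

\section{Indecomposability when $n$ is even}

\begin{thm}\label{even}
If $n$ is even, then $\End_\HH(S_\lambda)=\F$, and so $S_\lambda$ is indecomposable.
\end{thm}

\begin{proof}
Let $f\in\End_\HH(S_\lambda)$, and write $f(z)$ as in Lemma \ref{weight}. Take $j\in J$ with $j>r$, and note that $m\notin J$. By \eqref{move}, $D_{u_j,u_m}$ kills $z$, so Lemma \ref{commute} gives
\[0=D_{u_j,u_m}f(z)=-\bar u\,u_ju_m\sum_{I\ni j}c_I\,\omega_{I\setminus\{j\}}.\]
The monomials on the right are linearly independent, so $c_I=0$ whenever $j\in I$. This leaves only $I=\{1,\dots,r\}$. Thus $f(z)\in\F z$, and $z$ generates $S_\lambda$.
\end{proof}

\section{Decomposability of $S_\lambda$ for odd $n$}

Now let $n=2m+1$, so that $b\leqslant m$. The element $\omega=\omega_1+\dots+\omega_m$ is fixed by every $t_i$, because for $\xi\in V$ we have
\[D_\xi(\omega)=\xi\sum_{j=1}^m\bigl(\langle u_j,\xi\rangle v_j-\langle v_j,\xi\rangle u_j\bigr)=\xi^2=0.\]
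The usual contraction $C:\Lambda^kV\to\Lambda^{k-2}V$ is given by
\[C(\xi_1\cdots\xi_k)=\sum_{i<j}(-1)^{i+j-1}\langle\xi_i,\xi_j\rangle\,\xi_1\cdots\widehat{\xi_i}\cdots\widehat{\xi_j}\cdots\xi_k.\]
It commutes with isometries of $V$, and in particular with every $t_i$. Therefore
\[\theta:S_\lambda\to S_\lambda,\qquad\theta(x)=\omega\,C(x)\]
is an $\HH$-endomorphism. If $y$ is a product of vectors $u_j$ with $j\notin I$, then
\begin{equation}\label{contract}
C(y\,\omega_I)=\sum_{i\in I}y\,\omega_{I\setminus\{i\}}.
\end{equation}

\begin{prop}\label{eigen}
For $d=0,1,\dots,r$, the scalar $d(m-b+d+1)$ is an eigenvalue of $\theta$.
\end{prop}

\begin{proof}
Put $k=b-2d$ and $y=u_1\cdots u_k$. Let $\sigma_l$ be the sum of the $\omega_I$ over all $l$-element subsets $I$ of $\{k+1,\dots,m\}$. Since $m-k\geqslant d$, the vector $y\sigma_d\in\Lambda^bV$ is non-zero. If $d=0$ then $C$ kills it. If $d\geqslant1$, we use \eqref{contract} and count how often each monomial arises, obtaining
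\[C(y\sigma_d)=(m-k-d+1)\,y\sigma_{d-1},\qquad\omega\,y\sigma_{d-1}=d\,y\sigma_d.\]
As $m-k-d+1=m-b+d+1$, the result follows.
\end{proof}

\begin{rem}
Suppose $b=2r$. Replacing $d$ by $r-d$ and subtracting $r(m-r+1)$ turns these eigenvalues into the numbers $-\frac d2(n-2d+1)$ found in \cite[\S6]{sp}.
\end{rem}

\begin{thm}\label{split}
Suppose that $b\geqslant4$, or that $b\in\{2,3\}$ and $\Char\F\nmid\lceil a/2\rceil$. Then $S_\lambda$ is decomposable.
\end{thm}

\begin{proof}
Put $\rho=m-b+2$. For $d=0,1,2$, the scalars in Proposition \ref{eigen} are $0$, $\rho$ and $2\rho+2$. If $b\geqslant4$ then all three are eigenvalues, and the last two cannot both vanish in $\F$ because $\Char\F\neq2$. If $b\in\{2,3\}$ then $0$ and $\rho=\lceil a/2\rceil$ are eigenvalues. In both cases $\theta$ is neither invertible nor nilpotent. So for large $N$, both summands in the Fitting decomposition $S_\lambda=\ker\theta^N\oplus\im\theta^N$ are non-zero.
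\end{proof}

For the remaining cases we find all the endomorphisms.

\begin{lem}\label{small}
If $b\leqslant1$, then $\End_\HH(S_\lambda)=\F$. If $b\in\{2,3\}$, then $\End_\HH(S_\lambda)$ is spanned by $1$ and $\theta$, and $\theta^2=\lceil a/2\rceil\,\theta$.
\end{lem}

\begin{proof}
The first statement is the case $r=0$ of Lemma \ref{weight}. Let $b\in\{2,3\}$, so that $z=\bar u\,\omega_1$. For $f\in\End_\HH(S_\lambda)$, the same lemma gives $f(z)=\bar u\sum_{j\in J}c_j\omega_j$. If $j,k\in J\setminus\{1\}$ are distinct, then $D_{u_j,u_k}$ kills $z$ by \eqref{move}, and hence
\[0=D_{u_j,u_k}f(z)=(c_k-c_j)\,\bar u\,u_ju_k.\]
So $c_j=c_k$, and $f(z)$ is a linear combination of $z$ and $\bar u\,\omega=\bar u\sum_{j\in J}\omega_j$.

By \eqref{contract}, $\theta(\bar u\,\omega_j)=\bar u\,\omega$ for every $j\in J$. In particular $\theta(z)=\bar u\,\omega$ and $\theta^2(z)=|J|\,\theta(z)$. Finally $|J|=m-b+2=\lceil a/2\rceil$. Both assertions follow, since $z$ generates $S_\lambda$.
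\end{proof}

We can now prove Speyer's theorem. The conditions $a>b$ and $b\geqslant2$ are standing assumptions in \cite{sp}; we make the first explicit and include $b\leqslant1$.

\begin{thm}\label{main}
Let $\Char\F\neq2$, $q=-1$ and $n=a+b$, with $a>b\geqslant0$. The module $S_{(a,1^b)}$ is indecomposable precisely when one of the following holds:
\begin{enumerate}
\item $n$ is even;
\item $b\leqslant1$;
\item $b\in\{2,3\}$ and $\Char\F$ divides $\lceil a/2\rceil$.
\end{enumerate}
If instead $1\leqslant a\leqslant b$, the same criterion applies with $(a,b)$ replaced by $(b+1,a-1)$.
\end{thm}

\begin{proof}
Theorem \ref{even} deals with even $n$, so let $n$ be odd. If condition 2 or 3 holds, then by Lemma \ref{small} every endomorphism is a scalar plus a nilpotent map. The only idempotent endomorphisms are then $0$ and $1$, so $S_{(a,1^b)}$ is indecomposable. If neither holds, it is decomposable by Theorem \ref{split}. The last statement follows from Corollary \ref{dual}.
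\end{proof}

\end{document}
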